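\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}

\title{A short proof of the fluctuation theorem for the rightmost particle in catalytic branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bocharov's theorem on the almost sure fluctuations of the rightmost particle in branching Brownian motion with a point catalyst. When the particles are listed in order of birth, their paths are independent Brownian motions and their birth times stay within a bounded distance of a deterministic sequence. The theorem then follows from the Borel--Cantelli lemmas, with no second moment estimates.
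\end{abstract}

\section{Introduction}

\subsection{Description of the model}

Fix $\beta>0$. Catalytic branching Brownian motion begins with a single particle, which performs a standard Brownian motion from a point $x_0\in\mathbb{R}$. When its local time at the origin reaches an independent exponential random variable of rate $\beta$, the particle splits in two. This necessarily happens at the origin. From there the two particles evolve by the same rule, independently of one another and of the past. Local time is normalised as an occupation density, so that the branching rate is formally $\beta\delta_0(\cdot)$.

\subsection{Notation and earlier results}

The law of the process is denoted by $P^{x_0}$. We abbreviate $P^0$ to $P$ and write $E$ for its expectation. Let $N_t$ be the population at time $t$ and $X^v_t$ the position of $v\in N_t$. Put
\[
\lambda:=\frac{\beta^2}{2},\qquad R_t:=\max_{v\in N_t}X^v_t,\qquad
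M_t:=\e^{-\lambda t}\sum_{v\in N_t}\e^{-\beta|X^v_t|}.
\]
Bocharov and Harris \cite{BH14} showed that the population is finite at all times and that $(M_t)_{t\geq0}$ is a martingale with
\begin{equation}
\label{mart}
M_t\to M_\infty\in(0,\infty)\qquad P\text{-a.s.}
\end{equation}
These are the only results about the branching process that we shall use.

The same authors proved that $R_t/t\to\beta/2$ almost surely \cite{BH14}, and that $R_t-\frac{\beta}{2}t$ converges in law to a Gumbel variable shifted by $\frac1\beta\log M_\infty$ \cite{BH16}. For results of this kind in other models with localised branching see Lalley and Sellke \cite{LS88}, Carmona and Hu \cite{CH14}, Shiozawa \cite{S18}, and Nishimori and Shiozawa \cite{NS19}. For spatially homogeneous branching, the almost sure fluctuations of the extreme particle were studied by Hu and Shi \cite{HS09} and Roberts \cite{R13}.

\subsection{The main result}

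Our purpose is to give a simpler proof of the following theorem.

\begin{Theorem}[Bocharov \cite{B22}]
\label{main}
For every $x_0\in\mathbb{R}$,
\begin{equation}
\label{main_limsup}
\limsup_{t\to\infty}\frac{R_t-\frac{\beta}{2}t}{\log t}=\frac1\beta\qquad P^{x_0}\text{-a.s.}
\end{equation}
and
\begin{equation}
\label{main_liminf}
\liminf_{t\to\infty}\frac{R_t-\frac{\beta}{2}t}{\log\log t}=-\frac1\beta\qquad P^{x_0}\text{-a.s.}
\end{equation}
\end{Theorem}

At no extra cost we obtain \eqref{main_liminf} in the sharper form
\begin{equation}
\label{sharp}
-\infty<\liminf_{t\to\infty}\Big(R_t-\frac{\beta}{2}t+\frac1\beta\log\log t\Big)<\infty\qquad P^{x_0}\text{-a.s.}
\end{equation}

The proof in \cite{B22}, which also relies on \eqref{mart}, counts the particles above given levels at given times. Most of its work goes into bounding the correlations between these counts, by means of the many-to-two lemma, so that the Paley--Zygmund inequality can be applied. We instead write $R_t$ as a maximum of independent Brownian motions, the $i$th of which is started at time $\lambda^{-1}\log i+O(1)$. The $O(1)$ terms depend on the paths, but we only use events that tolerate a bounded shift of each starting time. No correlations then have to be estimated.

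The closest earlier idea that we know of is due to Lalley and Sellke \cite{LS88}. To prove convergence in law for continuous branching rates, they coupled the branching process with a ``Poisson tidal wave'' of independent Brownian particles. Here the independent particles are those of the process itself. Listing individuals in order of birth is a standard device for Crump--Mode--Jagers processes, see Nerman \cite{N81}. From \cite{B22} we keep the division into four bounds, the unit time intervals of Subsection 3.3 and the cubic time sequence of Subsection 3.4.

\subsection{Outline of the paper}

Section 2 sets up the representation by independent Brownian motions and records one first passage computation. Section 3 proves Theorem \ref{main}. The two inequalities in \eqref{main_limsup} are the subject of Subsections 3.1 and 3.2, and the two in \eqref{sharp}, which imply \eqref{main_liminf}, are the subject of Subsections 3.3 and 3.4.

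\section{Preliminaries}

In this section we work under $P$. Constants implicit in $O(\cdot)$ may be random, but are almost surely finite.

At each split, regard the first of the two particles as the continuation of the parent and the second as a newborn child. This does not change the particle positions. Particles now live forever, and by the strong Markov property each of them follows a Brownian motion from the origin and has children at rate $\beta$ on the scale of its own local time.

Thus the process can be constructed as follows. To each finite word $v$ of positive integers attach a mark $\omega_v$, consisting of a standard Brownian motion from $0$ and an independent Poisson process of rate $\beta$. The marks are i.i.d. The empty word is born at time $0$. From its birth onwards, $v$ follows its Brownian motion, and its child $vj$ is born when the local time of this motion at $0$ reaches the $j$th point of its Poisson process. As Brownian local time is unbounded, every word is eventually born.

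Let $v_1$ be the empty word. Given $v_1,\dots,v_n$, let $v_{n+1}$ be the earliest born of their children that have not yet been listed, with ties broken lexicographically. Parents are born before their children and every $N_t$ is finite, so this lists all the particles in order of birth. Let $0=\sigma_1\leq\sigma_2\leq\cdots$ be their birth times and let $B^i$ be the Brownian motion of $v_i$. Then
\begin{equation}
\label{rep}
|N_t|=\#\{i:\sigma_i\leq t\},\qquad R_t=\max_{i:\,\sigma_i\leq t}B^i_{t-\sigma_i}.
\end{equation}

\begin{Lemma}
\label{iid}
The processes $B^1,B^2,\dots$ are independent standard Brownian motions.
\end{Lemma}

\begin{proof}
Fix distinct words $w_1,\dots,w_{n+1}$. By construction, the event $\{v_1=w_1,\dots,v_{n+1}=w_{n+1}\}$ is determined by $\omega_{w_1},\dots,\omega_{w_n}$, and $\omega_{w_{n+1}}$ is independent of these marks. Summing over the countably many choices of $w_1,\dots,w_{n+1}$ gives, for measurable sets $A$ and $A'$,
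\[
P\big((\omega_{v_1},\dots,\omega_{v_n})\in A,\ \omega_{v_{n+1}}\in A'\big)
=P\big((\omega_{v_1},\dots,\omega_{v_n})\in A\big)\,P(\omega_{v_1}\in A').
\]
Hence the marks $\omega_{v_1},\omega_{v_2},\dots$ are i.i.d.
\end{proof}

Next we compare the birth times with the deterministic times
\[
s_i:=\frac{\log i}{\lambda},\qquad i\geq1.
\]

\begin{Lemma}
\label{births}
Almost surely, $\sup_{i\geq1}|\sigma_i-s_i|<\infty$.
\end{Lemma}

\begin{proof}
Let $\eta_i:=\exp(-\beta\max_{0\leq r\leq1}|B^i_r|)$. At the integer time $k=\lceil\sigma_i\rceil$, particle $v_i$ contributes at least $\eta_i$ to the sum $\e^{\lambda k}M_k$. So, by \eqref{mart},
\[
\sum_{i=1}^{|N_n|}\eta_i\leq\sum_{k=0}^n\e^{\lambda k}M_k=O(\e^{\lambda n}).
\]
By Lemma \ref{iid} the $\eta_i$ are i.i.d., with values in $(0,1]$. The strong law of large numbers therefore gives $|N_n|=O(\e^{\lambda n})$. In the other direction, $|N_t|\geq\e^{\lambda t}M_t$ and $M_\infty>0$. Since $|N_t|$ is non-decreasing, it follows that $\log|N_t|=\lambda t+O(1)$. Finally, $|N_{\sigma_i-1}|<i\leq|N_{\sigma_i}|$ once $\sigma_i\geq1$, whence $\log i=\lambda\sigma_i+O(1)$.
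\end{proof}

Let $B$ be a standard Brownian motion from $0$. Write $T_x$ and $T^i_x$ for the first hitting times of $x$ by $B$ and $B^i$. We need three classical facts (see \cite[Sections 2.8 and 3.5]{KS91}): for $a,x,r>0$,
\begin{align}
P\Big(\sup_{s\geq0}(B_s-as)\geq x\Big)&=\e^{-2ax},\label{drift}\\
E\,\e^{-\lambda T_x}&=\e^{-x\sqrt{2\lambda}}=\e^{-\beta x},\label{laplace}\\
P(T_x\leq r)&=2P(B_r\geq x)\leq\e^{-x^2/(2r)}.\label{tail}
\end{align}
If the particles were born exactly at the times $s_i$, the expected number of them to have reached level $x$ by time $t$ would be
\[
m(t,x):=\sum_{i\geq1}P(s_i+T_x\leq t).
\]

\begin{Lemma}
\label{count}
For all $t\in\mathbb{R}$ and $x>0$,
\[
\e^{\lambda t-\beta x}-1\leq m(t,x)\leq\e^{\lambda t-\beta x}.
\]
\end{Lemma}

\begin{proof}
We have $s_i+T_x\leq t$ if and only if $i\leq\e^{\lambda(t-T_x)}$. Hence $m(t,x)=E\lfloor\e^{\lambda(t-T_x)}\rfloor$, and the claim follows from \eqref{laplace}.
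\end{proof}

\section{Proof of the main result}

We may assume that $x_0=0$. Indeed, under $P^{x_0}$ the initial particle first hits the origin at a finite time $H$ and does not branch before then. So $(R_{H+t})_{t\geq0}$ has the law of $(R_t)_{t\geq0}$ under $P$, and none of \eqref{main_limsup}--\eqref{sharp} is affected by a finite shift of time.

By Lemma \ref{births}, the union of the events
\[
\Omega_K:=\big\{|\sigma_i-s_i|\leq K\text{ for all }i\big\},\qquad K=1,2,\dots,
\]
has probability one. We therefore fix $K$ and prove that each of the four bounds holds almost surely on $\Omega_K$. We never condition on $\Omega_K$ or on the birth times. In each case we prove an almost sure property of the i.i.d.\ sequence $(B^i)$ alone, and then use \eqref{rep} to deduce the bound for every outcome in $\Omega_K$ that has this property.

\subsection{Upper bound for \eqref{main_limsup}}

Let $Y_i:=\max_{r\geq0}(B^i_r-\frac{\beta}{2}r)$. These variables are finite and independent, and by \eqref{drift},
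\begin{equation}
\label{Ytail}
P\big(\beta Y_i-\log i\geq c\log\log i\big)=\frac{1}{i(\log i)^c},\qquad c\geq1,\ i\geq3.
\end{equation}
On $\Omega_K$ they determine how far each particle ever gets ahead of the line $\frac{\beta}{2}t$:
\begin{equation}
\label{lead}
\beta\max_{t\geq\sigma_i}\Big(B^i_{t-\sigma_i}-\frac{\beta}{2}t\Big)=\beta Y_i-\lambda\sigma_i=\beta Y_i-\log i+O(1).
\end{equation}

\begin{Proposition}
\[
\limsup_{t\to\infty}\frac{R_t-\frac{\beta}{2}t}{\log t}\leq\frac1\beta\qquad P\text{-a.s.}
\]
\end{Proposition}

\begin{proof}
Let $c>1$. The probabilities in \eqref{Ytail} are summable, so almost surely $\beta Y_i-\log i\leq c\log\log i$ for all but finitely many $i$. On $\Omega_K$, every $i$ with $\sigma_i\leq t$ satisfies $\log i\leq\lambda(t+K)$. Thus \eqref{rep} and \eqref{lead} give
\[
\beta\Big(R_t-\frac{\beta}{2}t\Big)\leq c\log t+O(1)\qquad\text{as }t\to\infty.
\]
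Now let $c$ decrease to $1$ along a sequence.
\end{proof}

\subsection{Lower bound for \eqref{main_limsup}}

\begin{Proposition}
\[
\limsup_{t\to\infty}\frac{R_t-\frac{\beta}{2}t}{\log t}\geq\frac1\beta\qquad P\text{-a.s.}
\]
\end{Proposition}

\begin{proof}
Let $U_i$ be the first time at which the maximum defining $Y_i$ is attained. Since $Y_i\geq0$, we have $B^i_{U_i}\geq\frac{\beta}{2}U_i$, and hence
\[
\frac{\beta}{4}U_i\leq\sup_{r\geq0}\Big(B^i_r-\frac{\beta}{4}r\Big).
\]
By \eqref{drift}, the right-hand side exceeds $\frac4\beta\log i$ with probability $i^{-2}$. So $U_i=O(\log i)$ almost surely. On $\Omega_K$ the times $\tau_i:=\sigma_i+U_i$ therefore tend to infinity and satisfy $\tau_i=O(\log i)$.

For $c=1$ the independent events in \eqref{Ytail} have a divergent sum of probabilities, so almost surely infinitely many of them occur. Along the corresponding indices $i$, \eqref{lead} gives
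\[
\beta\Big(R_{\tau_i}-\frac{\beta}{2}\tau_i\Big)\geq\log\log i-O(1)\geq\log\tau_i-O(1).\qedhere
\]
\end{proof}

\subsection{Lower bound for \eqref{main_liminf}}

\begin{Proposition}
\[
\liminf_{t\to\infty}\Big(R_t-\frac{\beta}{2}t+\frac1\beta\log\log t\Big)>-\infty\qquad P\text{-a.s.}
\]
\end{Proposition}

\begin{proof}
Let $q:=P(\min_{0\leq r\leq2K+2}B_r\geq-1)>0$, and define $C>0$ by $q\,\e^{-\lambda K}(1-\e^{-\lambda})\,C=2$. For large integers $n$ put
\[
x_n:=\frac{\beta}{2}n-\frac1\beta\log(C\log n)>0,\qquad\text{so that}\qquad\e^{\lambda n-\beta x_n}=C\log n.
\]
Let $A_{n,i}$ be the event that
\[
n-K-1<s_i+T^i_{x_n}\leq n-K
\]
and that $B^i\geq x_n-1$ throughout $[T^i_{x_n},T^i_{x_n}+2K+2]$. By the strong Markov property and Lemma \ref{count},
\begin{align*}
\sum_{i\geq1}P(A_{n,i})&=q\,\big(m(n-K,x_n)-m(n-K-1,x_n)\big)\\
&\geq q\,\big(\e^{-\lambda K}(1-\e^{-\lambda})\,C\log n-1\big)\ \geq\ 2\log n-1.
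\end{align*}
For fixed $n$ the events $A_{n,i}$ are independent, so the probability that none of them occurs is at most $\exp(-\sum_iP(A_{n,i}))\leq\e\,n^{-2}$. Hence, almost surely, for every large $n$ some $A_{n,i}$ occurs.

On $\Omega_K\cap A_{n,i}$, particle $v_i$ hits $x_n$ at the time $\sigma_i+T^i_{x_n}\in(n-2K-1,n]$ and stays at or above $x_n-1$ for the next $2K+2$ units of time. This period covers $[n,n+1]$. So for all large $n$ and all $t\in[n,n+1]$,
\[
R_t\geq x_n-1=\frac{\beta}{2}t-\frac1\beta\log\log t+O(1).\qedhere
\]
\end{proof}

\subsection{Upper bound for \eqref{main_liminf}}

The particles that come close to $\frac{\beta}{2}t$ by time $t$ are born around time $t/2$. Well separated times thus involve disjoint sets of particles, and this supplies the independence needed for the last bound.

\begin{Proposition}
\[
\liminf_{t\to\infty}\Big(R_t-\frac{\beta}{2}t+\frac1\beta\log\log t\Big)<\infty\qquad P\text{-a.s.}
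\]
\end{Proposition}

\begin{proof}
Throughout the proof $n$ is a sufficiently large integer. Put
\[
t_n:=2n^3,\qquad y_n:=\frac{\beta}{2}t_n-\frac1\beta\log\Big(\frac{\log n}{2}\Big)>0,
\qquad\text{so that}\qquad\e^{\lambda t_n-\beta y_n}=\frac{\log n}{2},
\]
and define
\[
D_{n,i}:=\{s_i+T^i_{y_n}\leq t_n\},\qquad I_n:=\{i:|s_i-n^3|\leq n^2\}.
\]
We claim that almost surely
\begin{enumerate}
\item[(a)] for infinitely many $n$, no $D_{n,i}$ with $i\in I_n$ occurs;
\item[(b)] for all but finitely many $n$, no $D_{n,i}$ with $i\notin I_n$ occurs.
\end{enumerate}
Granting this, on $\Omega_K$ there are infinitely many $n$ such that $\sigma_i+T^i_{y_n}>t_n-K$ for every $i$. For these $n$ no particle has reached $y_n$ by the time $t=t_n-K$, so that
\[
R_t<y_n=\frac{\beta}{2}t-\frac1\beta\log\log t+O(1),
\]
as required.

\medskip
\noindent\underline{Proof of (a):}
Lemma \ref{count} gives $\sum_iP(D_{n,i})\leq\frac12\log n$, and \eqref{tail} gives $P(D_{n,i})\leq\e^{-y_n^2/(2t_n)}\leq\frac12$ for every $i$. Since $1-p\geq\e^{-2p}$ for $0\leq p\leq\frac12$,
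\[
P\Big(\bigcap_{i\in I_n}D_{n,i}^c\Big)=\prod_{i\in I_n}\big(1-P(D_{n,i})\big)\geq\frac1n.
\]
The sets $I_n$ are disjoint, because $n^3+n^2<(n+1)^3-(n+1)^2$. The events on the left are therefore independent, and (a) follows from the second Borel--Cantelli lemma.

\medskip
\noindent\underline{Proof of (b):}
If $s_i\geq t_n$ then $D_{n,i}$ is empty. Suppose that $s_i<t_n$ and $i\notin I_n$, and let $r:=t_n-s_i\in(0,2n^3]$. Then
\[
|y_n-\beta r|=\Big|\beta(s_i-n^3)-\frac1\beta\log\Big(\frac{\log n}{2}\Big)\Big|\geq\frac{\beta n^2}{2}.
\]
Using \eqref{tail}, completing the square and recalling that $\e^{-\lambda s_i}=1/i$, we get
\[
P(D_{n,i})\leq\e^{-y_n^2/(2r)}=\e^{\lambda r-\beta y_n}\,\e^{-(y_n-\beta r)^2/(2r)}\leq\frac{\log n}{2i}\,\e^{-\beta^2n/16}.
\]
The sum of $1/i$ over $i<\e^{\lambda t_n}$ is at most $1+\lambda t_n$, so
\[
\sum_{i\notin I_n}P(D_{n,i})\leq\frac{\log n}{2}\,(1+\beta^2n^3)\,\e^{-\beta^2n/16}.
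\]
This is summable in $n$, and (b) follows from the first Borel--Cantelli lemma.
\end{proof}

The four propositions give \eqref{main_limsup} and \eqref{sharp}, and hence Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{B22} S.~Bocharov, Fluctuations of the rightmost particle in the catalytic branching Brownian motion, \emph{Proc. Steklov Inst. Math.} 316 (2022), 72--96. Our comparisons refer to the version arXiv:2008.02253.

\bibitem{BH14} S.~Bocharov and S.~C.~Harris, Branching Brownian motion with catalytic branching at the origin, \emph{Acta Appl. Math.} 134 (2014), 201--228. For \eqref{mart} see Section 3.3 of arXiv:1302.4087.

\bibitem{BH16} S.~Bocharov and S.~C.~Harris, Limiting distribution of the rightmost particle in catalytic branching Brownian motion, \emph{Electron. Commun. Probab.} 21 (2016), no.~70, 1--12.

\bibitem{CH14} P.~Carmona and Y.~Hu, The spread of a catalytic branching random walk, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014), 327--351.

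\bibitem{HS09} Y.~Hu and Z.~Shi, Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees, \emph{Ann. Probab.} 37 (2009), 742--789.

\bibitem{KS91} I.~Karatzas and S.~E.~Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{LS88} S.~Lalley and T.~Sellke, Traveling waves in inhomogeneous branching Brownian motions.~I, \emph{Ann. Probab.} 16 (1988), 1051--1062.

\bibitem{N81} O.~Nerman, On the convergence of supercritical general (C-M-J) branching processes, \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 365--395.

\bibitem{NS19} Y.~Nishimori and Y.~Shiozawa, Limiting distributions for the maximal displacement of branching Brownian motions, arXiv:1903.02851.

\bibitem{R13} M.~I.~Roberts, A simple path to asymptotics for the frontier of a branching Brownian motion, \emph{Ann. Probab.} 41 (2013), 3518--3541.

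\bibitem{S18} Y.~Shiozawa, Spread rate of branching Brownian motions, \emph{Acta Appl. Math.} 155 (2018), 113--150.

\end{thebibliography}

\end{document}
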